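\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\DAlg}{\mathrm{DAlg}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Pleth}{\mathrm{Pleth}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\leq}{\leqslant}
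\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{Derived plethories over singular bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which flat plethories come from derived flat plethories. Over any Noetherian ring
these are exactly the unipotent ones, and unipotence can be tested at the generic points.
This extends a theorem of Antieau, H\"ubner, Kubrak, and Nuiten for regular rings.
We show that both implications fail over general $\bF_p$-algebras. Over an arbitrary ring, the
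correct condition is conilpotence together with a K\"unneth formula.
\end{abstract}

\tableofcontents

\section{Introduction}

Many structures on commutative rings, such as $\delta$-structures and $\lambda$-structures, are
governed by plethories~\cite{bw}. A plethory over a commutative ring $k$ is a monad $T$ on commutative
$k$-algebras with a right adjoint $R_T$. This adjoint is represented by the ring scheme
$\Spec T(k[x])$, and $T$ is called flat if this scheme is flat over $k$.

Antieau, H\"ubner, Kubrak, and Nuiten~\cite{ahkn} introduce \emph{derived flat plethories}. These are
colimit-preserving monads on the $\infty$-category $\DAlg_k$ of derived commutative $k$-algebras
which satisfy a flatness condition and a descent condition. They prove that restriction to discrete
algebras is a fully faithful functor
$$\Pleth_k^{\mathrm{flat}}\longrightarrow\Pleth_k^{\heartsuit,\mathrm{flat}}$$
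from derived flat plethories to flat plethories. Let us call $T$ \emph{derivable} if it lies in the
essential image. Their main structural theorem~\cite[Thm.~1.5]{ahkn} says that, for regular $k$, a
flat plethory $T$ is derivable if and only if the additive group of $R_T$ is \emph{unipotent}, meaning
that $\B R_T$ is an affine stack in the sense of To\"en~\cite{toen}.

The proof uses work of Mathew and Mondal~\cite{mm} and applies whenever all finitely presented
$k$-modules have finite flat dimension. This excludes $\bZ/p^2$ and every other singular Noetherian
ring. Over such rings, the geometric criterion available is a sufficient one: $T$ is derivable if
all of the stacks $\B^nR_T$ are affine~\cite[Prop.~5.31]{ahkn}. Our first result removes the regularity hypothesis.

\begin{theorem}[Noetherian bases]\label{thm:noetherian}
Let $T$ be a flat plethory over a Noetherian ring $k$. The following are equivalent.
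\begin{enumerate}
\item[{\em (a)}] $T$ is derivable.
\item[{\em (b)}] Some colimit-preserving endofunctor of $\DAlg_k$ agrees with $T$ on finitely
generated polynomial algebras.
\item[{\em (c)}] The coaddition on $T(k[x])$ is conilpotent.
\item[{\em (d)}] $\B^nR_T$ is an affine stack for every $n\geq0$.
\item[{\em (e)}] $R_T$ is unipotent.
\item[{\em (f)}] The fiber of $R_T$ at each generic point of $\Spec k$ is unipotent in the classical sense.
\end{enumerate}
Moreover, {\em (c)--(f)} are equivalent for every flat affine commutative group scheme over $k$.
\end{theorem}

\begin{corollary}[Automatic derivability]\label{cor:automatic}
For Noetherian $k$, the functor $\Pleth_k^{\mathrm{flat}}\to\Pleth_k^{\heartsuit,\mathrm{flat}}$ is an
equivalence if and only if $k$ has no finite residue field.
\end{corollary}

One would like (a) and (e) to be equivalent with no hypothesis on $k$. This is false in both directions.

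\begin{theorem}[Counterexamples]\label{thm:counter}
Let $p$ be a prime.
\begin{enumerate}
\item[{\em (a)}] For every $n\geq1$ there is a flat plethory $T$ over an $\bF_p$-algebra such that
$T(k[x])$ is conilpotent and $\B^iR_T$ is affine for all $i\leq n$, but $T$ is not derivable.
\item[{\em (b)}] There is a derivable flat plethory $T$ over an $\bF_p$-algebra such that $\B R_T$ is not affine.
\end{enumerate}
\end{theorem}

The next result holds over every ring. The K\"unneth property in it (Definition~\ref{def:main}) is
the K\"unneth formula for the coherent cohomology of the stacks $R_T\otimes_kM$, where $M$ runs over
connective perfect complexes.

\begin{theorem}[Arbitrary bases]\label{thm:general}
A flat plethory $T$ over a commutative ring $k$ is derivable if and only if $T(k[x])$ is
conilpotent and $R_T$ has the K\"unneth property.
\end{theorem}

Let us indicate the ideas involved. The cohomology of $\B^nR_T$ is computed by a complex of flat
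modules which is unbounded to the right. Over a singular ring such a complex need not be K-flat, so
it need not compute derived tensor products. To prove Theorem~\ref{thm:noetherian}, we show that these
particular complexes are K-flat. Up to a suitable equivalence, they are filtered by divided powers of
a complex of derived primitives. That complex has bounded cohomology on every fiber, because over a
field the coalgebra of a commutative unipotent group behaves like the dual of a complete intersection.

The resulting bounds on cohomology with arbitrary coefficients grow with the Krull dimension.
Theorem~\ref{thm:counter} exploits this, using an ultraproduct of group schemes built from the local
cohomology of affine $d$-space as $d\to\infty$. Ultraproducts do not in general preserve flatness or
tensor products. We restore both by twisting with scalars which act on every finite free module
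through a free module of bounded rank.

\paragraph{Outline.}
Section~\ref{sec:conilpotence} proves Theorem~\ref{thm:general} and an affineness criterion.
Section~\ref{sec:noetherian} treats Noetherian rings. The counterexamples are constructed in
Section~\ref{sec:counter}.

\paragraph{Notation.}
We write $\Mod_k$ for the derived $\infty$-category of $k$ and $\Proj_k^\omega$ for the category of
finitely generated projective modules. The full subcategory $\Perf_k^{w\leq0}\subseteq\Mod_k$ consists
of the bounded complexes of such modules in cohomological degrees $\geq0$. Tensor products are underived
unless written $\Lotimes$. An object $M\in\Mod_k$ has Tor-amplitude $\leq a$ if $\pi_i(M\Lotimes N)=0$
for all $i>a$ and all discrete $N$. If $a=0$, then $M\Lotimes-$ preserves coconnective objects. A complex
is K-flat if tensoring with it preserves acyclic complexes. Simplicial and cosimplicial modules are
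regarded as complexes by normalization, and total complexes are formed with direct sums.

Stacks are fpqc sheaves of spaces on discrete $k$-algebras, with the size conventions of~\cite{toen}.
For $A\in\DAlg_k$, the stack $\Spec A$ is the functor corepresented by $A$. A stack $X$ is affine if
$X\to\Spec\R\Gamma(X,\Oscr)$ is an equivalence. This is To\"en's notion expressed with derived rings;
see~\cite{mm}.

\section{Conilpotence}\label{sec:conilpotence}

In this section $k$ is an arbitrary commutative ring.

\subsection{Module schemes}

\begin{notation}
Let $\Lambda$ be a commutative ring and let $G=\Spec H$ be a flat affine $\Lambda$-module scheme over $k$.
We will use $\Lambda=k$, $\bZ$, and $\bF_p$. For $P\in\Proj_\Lambda^\omega$, put
$$\Phi(P)=\Oscr(\Hom_\Lambda(P,G)).$$
This is a functor to flat $k$-algebras which preserves finite coproducts, and every such functor arises
from some $G$. For $G=R_T$ and $\Lambda=k$, it is $T\circ\Sym_k$.

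A cosimplicial object $P^\bullet$ of $\Proj_\Lambda^\omega$ is \emph{finite}, of length $\leq l$, if its
normalization vanishes above degree $l$. We write $D_n$ for the one with normalization $\Lambda[-n]$.
The right Kan extension $\R\Phi\colon\Perf_\Lambda^{w\leq0}\to\DAlg_k$ satisfies
$\R\Phi(\Tot P^\bullet)\simeq\Tot\Phi(P^\bullet)$ for finite $P^\bullet$~\cite[Lem.~5.8]{ahkn}. In particular,
$$\R\Phi(\Lambda[-n])\simeq\Tot\Phi(D_n)\simeq\R\Gamma(\B^nG,\Oscr).$$
\end{notation}

\begin{definition}\label{def:main}
For a flat coaugmented coalgebra $C$, let $\bar C=C/k$ and let $\bar\Delta^{(r)}\colon C\to\bar C^{\otimes r}$
be induced by the iterated coproduct. We call $C$ \emph{conilpotent} if each element is killed by
$\bar\Delta^{(r)}$ for some $r$, and hence for all larger $r$. We call $G$ conilpotent if $H$ is.

We say that $G$ has the \emph{K\"unneth property} if
$$\R\Phi(M)\Lotimes_k\R\Phi(M')\longrightarrow\R\Phi(M\oplus M')$$
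is an equivalence for all $M,M'\in\Perf_\Lambda^{w\leq0}$.
\end{definition}

\begin{remark}\label{rem:kunneth}
If $P^\bullet$ is finite and $\Phi(P^\bullet)$ is K-flat, then this map is an equivalence for
$M=\Tot P^\bullet$ and all $M'$, by the Eilenberg--Zilber theorem.
\end{remark}

Our starting point is the following result.

\begin{theorem}[{\cite[Lem.~5.28, Thm.~5.30]{ahkn}}]\label{thm:ahkn}
Let $T$ be a flat plethory and let $\Phi=T\circ\Sym_k$. Then $T$ is derivable if and only if
\begin{equation}\label{eq:em}
\R\Phi(M)\Lotimes_{\R\Phi(M')}k\longrightarrow\R\Phi(M'')
\end{equation}
is an equivalence for every fiber sequence $M'\to M\to M''$ with terms in $\Perf_k^{w\leq0}$.
In that case the derived plethory $\widetilde T$ extending $T$ satisfies
$\widetilde T\circ\LSym_k\simeq\R\Phi$ on $\Perf_k^{w\leq0}$.
\end{theorem}

\subsection{The general criterion}

Conilpotence makes $\Phi$ a union of functors of finite degree. These need not take flat values,
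but they still allow us to exchange realizations and totalizations, as in the work of Brantner and
Mathew~\cite[Sec.~3]{bm}.

\begin{proposition}\label{prop:bar}
Suppose that $G$ is conilpotent. For every fiber sequence $M'\to M\to M''$ with terms in
$\Perf_\Lambda^{w\leq0}$, the bar resolution $M\oplus M'^{\oplus\bullet}\to M''$ induces an equivalence
$$|\R\Phi(M\oplus M'^{\oplus\bullet})|\simeq\R\Phi(M'').$$
\end{proposition}

\begin{proof}
Let $\Phi_w(P)\subseteq\Phi(P)$ be the kernel of $\bar\Delta^{(w+1)}$. Conilpotence passes to tensor
products and retracts, so $\Phi$ is the increasing union of the subfunctors $\Phi_w$.
For $P=P_0\oplus\dots\oplus P_w$, the composite
$$\Phi(P)\xrightarrow{\ \bar\Delta^{(w+1)}\ }\overline{\Phi(P)}^{\,\otimes(w+1)}
\longrightarrow\overline{\Phi(P_0)}\otimes\dots\otimes\overline{\Phi(P_w)}$$
is the projection onto the top cross-effect. Hence the cross-effects of $\Phi_w$ of order $>w$ vanish.

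Represent the fiber sequence by a degreewise split exact sequence
$0\to P'^\bullet\to P^\bullet\to P''^\bullet\to0$ of finite cosimplicial modules. For fixed $t$, the
simplicial module $s\mapsto\Phi_w(P^t\oplus(P'^t)^{\oplus s})$ is homotopy equivalent to the constant
module $\Phi_w(P''^t)$. Its normalization in degree $s$ is a sum of cross-effects of order $\geq s$, so
it vanishes for $s>w$. The resulting double complex is therefore bounded in $s$, and
$$\big|\Tot_t\Phi_w(P^t\oplus(P'^t)^{\oplus\bullet})\big|\simeq\Tot\Phi_w(P''^\bullet).$$
Totalization of cosimplicial discrete modules commutes with filtered colimits, so we conclude by
taking the colimit over $w$.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $\Phi$ extends to a colimit-preserving functor $F\colon\Mod_\Lambda\to\DAlg_k$, then $G$ is conilpotent.
\end{proposition}

\begin{proof}
Put $A=F(\Lambda[-1])$. Applying $F$ to the \v{C}ech conerve of $\Lambda[-1]\to0$ identifies the
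\v{C}ech conerve of $A\to k$ with $H^{\otimes\bullet}$. The inclusion $\{0,r\}\subseteq[r]$ induces the
diagonal $\Lambda\to\Lambda^r$ on the first conerve, and hence the iterated coproduct
$H\to H^{\otimes r}$ on the second.

Give the $\mathbf E_\infty$-algebra $A$ the $\mathbf N$-indexed increasing filtration which is $k$ in
degree $0$ and $A$ in all positive degrees. Forming the conerve in filtered algebras gives an exhaustive
filtration $F_\star H$ in $\Mod_k$, with $F_0H=k$, for which the iterated coproducts are filtered maps.
Since $F_0\bar H=0$, we have $F_{r-1}(\bar H^{\otimes r})=0$. Each element of $H$ lifts to
$\pi_0F_{r-1}H$ for some $r$, and is then killed by $\bar\Delta^{(r)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $T$ is derivable, then $\R\Phi$ is the restriction of the colimit-preserving functor
$\widetilde T\circ\LSym_k$. This gives the K\"unneth property, and Proposition~\ref{prop:necessary} gives
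conilpotence. Conversely, the K\"unneth property identifies $\R\Phi(M\oplus M'^{\oplus\bullet})$ with the
bar construction computing the source of~\eqref{eq:em}. Now apply Proposition~\ref{prop:bar} and
Theorem~\ref{thm:ahkn}.
\end{proof}

\subsection{Affineness}

The argument below is a form of the coconnective faithful flatness of Mathew and
Mondal~\cite[Sec.~2]{mm}. We give a direct proof of what we need.

\begin{lemma}\label{lem:point}
Let $R$ be a discrete ring and let $E\in\DAlg_R$. If the cofiber $E/R$ has Tor-amplitude $\leq0$,
then $E$ admits a map to a faithfully flat discrete $R$-algebra.
\end{lemma}

\begin{proof}
Represent the module $E$ by a semifree complex. Let $N$ be its subcomplex in cohomological degrees
$\geq1$, and put $E'=E\Lotimes_{\LSym_R(N)}R$. As a map of modules, $E\to E'$ factors through the connective
object $E/N$.

Placing $N$ in filtration degree one gives $E'$ an exhaustive filtration with graded pieces
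$E\Lotimes_R\LSym_R^m(N[1])$ for $m\geq0$. A semifree complex is a filtered union of finite free
complexes, so $N[1]$ is a filtered colimit of objects of $\Perf_R^{w\leq0}$. The same then holds for
$\LSym_R^m(N[1])$. Thus $E'/R$ again has Tor-amplitude $\leq0$.

Iterate this construction and let $R'$ be the colimit. Then $R'/R$ is connective and has
Tor-amplitude $\leq0$, so it is a flat module. Hence $R'$ is discrete and faithfully flat.
\end{proof}

\begin{proposition}\label{prop:affine}
If $G$ is conilpotent and $\Phi(D_i)$ is K-flat for $1\leq i\leq n$, then $\B^iG$ is affine for $i\leq n$.
\end{proposition}

\begin{proof}
Put $A_i=\R\Phi(\Lambda[-i])$ and let $1\leq i\leq n$. Remark~\ref{rem:kunneth} and
Proposition~\ref{prop:bar} give $k\Lotimes_{A_i}k\simeq A_{i-1}$. By induction, the map
$\B^iG\to\Spec A_i$ is therefore an equivalence on loop stacks. It remains to show that every point
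$f\colon A_i\to R$ is fpqc locally equivalent to the base point.

The stack of such equivalences is $\Spec E$, where $E=R\Lotimes_{A_i}k$. The skeletal filtration of the bar
construction computing $E$ has graded pieces $R\Lotimes_k((A_i/k)[1])^{\Lotimes m}$ for $m\geq0$. The object
$A_i/k$ is represented by a K-flat complex in cohomological degrees $\geq1$, so it has Tor-amplitude
$\leq-1$. Hence $E/R$ has Tor-amplitude $\leq0$, and Lemma~\ref{lem:point} applies.
\end{proof}

\section{Noetherian base rings}\label{sec:noetherian}

We now verify the K-flatness hypotheses of the previous section.

\subsection{K-flat complexes}

K-flat complexes of flat modules are closed under cones, extensions, tensor products, and filtered
colimits. Part (b) of the next lemma is a variant of Hashimoto's criterion for complexes with
acyclic fibers~\cite{hashimoto}.

\begin{lemma}\label{lem:kflat}
A complex $C$ of flat $k$-modules is K-flat if there is an integer $b$ such that either
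\begin{enumerate}
\item[{\em (a)}] $H^i(C\otimes N)=0$ for all $i>b$ and all modules $N$, or
\item[{\em (b)}] $k$ is Noetherian and $H^i(C\otimes\kappa(\pfrak))=0$ for all $i>b$ and all primes $\pfrak$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $X$ be an acyclic complex with cycles $Z^n$. It is the union of the subcomplexes
$X_n=(X^{-n}\to\dots\to X^{n-1}\to Z^n)$. The map $Z^{-n}[n]\to X_n$ has bounded acyclic cone, so it
remains a quasi-isomorphism after tensoring with $C$. Thus
$H^i(C\otimes X_n)=H^{i+n}(C\otimes Z^{-n})$, which vanishes for $n>b-i$. It follows that $C\otimes X$ is acyclic.

For (b), we may assume that $k$ is local, and hence of finite dimension. We claim that
$H^i(C\otimes k/\pfrak)=0$ for $i>b+\dim k/\pfrak$. The cokernel of $k/\pfrak\to\kappa(\pfrak)$ is a filtered
union of finite extensions of modules $k/\mathfrak q$ with $\mathfrak q\supsetneq\pfrak$. The claim
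therefore follows from the long exact sequence by induction on $\dim k/\pfrak$.
Now (a) applies with the bound $b+\dim k$.
\end{proof}

\subsection{Derived primitives}

In this subsection all coalgebras are flat, cocommutative, coaugmented, and conilpotent.
We use the derived functors of primitives studied by Bousfield~\cite{bousfield}.
Lemma~\ref{lem:prim}(b) is an ungraded analogue of his vanishing theorem for Hopf algebras.

\begin{construction}
For a flat module $V$, let $\Gamma(V)=\bigoplus_{m\geq0}\Gamma^m(V)$, where
$\Gamma^m(V)=(V^{\otimes m})^{\Sigma_m}$, with the deconcatenation coproduct. It is flat and commutes
with base change, as one sees by writing $V$ as a filtered colimit of free modules. The functor
$\Gamma$ is right adjoint to $C\mapsto\bar C$. Any coalgebra map $\Gamma(V)\to\Gamma(V')$ preserves the
filtration by $\Gamma^{\leq m}=\ker\bar\Delta^{(m+1)}$. On the $m$th graded piece it induces $\Gamma^m$ of its
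restriction to the primitives $V\to V'$.

The adjunction gives a functorial cosimplicial resolution
$$C\longrightarrow\Gamma(V^\bullet(C)),\qquad V^0(C)=\bar C,\quad V^{s+1}(C)=\overline{\Gamma(V^s(C))}.$$
It splits on underlying modules, and it splits as a diagram of coalgebras if $C$ is cofree.
Its primitives form a cosimplicial flat module $V^\bullet(C)$, whose formation commutes with base
change and filtered colimits. We set $\Prim^i(C)=H^i(V^\bullet(C))$.
\end{construction}

\begin{lemma}\label{lem:prim}
Suppose that the base ring is a field $\kappa$.
\begin{enumerate}
\item[{\em (a)}] There is a natural isomorphism $\Prim^i(C\otimes C')\cong\Prim^i(C)\oplus\Prim^i(C')$.
\item[{\em (b)}] If $G$ is a conilpotent commutative affine group scheme, then $\Prim^i(\Oscr(G))=0$ for $i\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C\to C^\bullet$ be any cosimplicial resolution by coalgebras. It is a cosimplicial homotopy
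equivalence of vector spaces. Since $V^s(C)$ is a functor of the vector space $\bar C$, we obtain
\begin{equation}\label{eq:resolution}
V^\bullet(C)\simeq\Tot_tV^\bullet(C^t).
\end{equation}
In particular, the primitives of any cofree resolution compute $\Prim^*(C)$. Tensoring two such
resolutions proves (a).

For (b), we may assume that $\kappa$ is algebraically closed and, passing to a filtered colimit, that
$G$ is of finite type. Over a field, conilpotence is classical unipotence~\cite[Sec.~8.3]{waterhouse}.
So $G$ has a composition series with quotients $\Ga$, and also $\alpha_p$ or $\bZ/p$ in
characteristic $p$~\cite[Exp.~XVII, \S1]{sga3}.

Given an extension $0\to G''\to G\to G'\to0$, apply~\eqref{eq:resolution} to the \v{C}ech resolution
$\Oscr(G')\to\Oscr(G\times G''^{\,\bullet})$. By (a), the normalized spectral sequence has two columns.
It yields exact sequences
$$\Prim^i(\Oscr(G'))\longrightarrow\Prim^i(\Oscr(G))\longrightarrow\Prim^i(\Oscr(G'')).$$
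It thus suffices to treat the composition factors.

In characteristic zero, $\Oscr(\Ga)$ is cofree. In characteristic $p$, the coalgebras $\Oscr(\alpha_p)$ and
$\Oscr(\bZ/p)$ are both isomorphic to $C_p=(\kappa[y]/y^p)^\vee$, and $\Oscr(\Ga)$ is a filtered union of
tensor powers of $C_p$. The graded dual of the bar construction $\kappa[y]\otimes\kappa[z]^{\otimes\bullet}$
for $z\mapsto y^p$ is a cofree resolution of $C_p$. The normalization of its primitives is
concentrated in degrees $0$ and $1$, which finishes the proof.
\end{proof}

\subsection{The Noetherian criterion}

\begin{proposition}\label{prop:noetherian}
Let $G$ be a conilpotent flat affine $\Lambda$-module scheme over a Noetherian ring $k$.
Then $\Phi(P^\bullet)$ is K-flat for every finite $P^\bullet$.
\end{proposition}

\begin{proof}
Let $P^\bullet$ have length $\leq l$. Let $C^\bullet$ be the diagonal of the bicosimplicial coalgebra
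$\Gamma(V^s(\Phi(P^t)))$, and let $U^\bullet$ be its cosimplicial module of primitives. The map
$\Phi(P^\bullet)\to C^\bullet$ is a quasi-isomorphism after tensoring with any module, so its cone is
K-flat by Lemma~\ref{lem:kflat}(a). Moreover, $C^\bullet$ has an exhaustive filtration with graded pieces
$\Gamma^m(U^\bullet)$. It suffices to show that these are K-flat.

Let $\kappa$ be a residue field of $k$. By Lemma~\ref{lem:prim}, the functor
$P\mapsto\Prim^i(\Phi(P)\otimes\kappa)$ is additive, and it is zero for $i\geq2$. The spectral sequence of the
double complex shows that $U^\bullet\otimes\kappa$ has no cohomology above degree $l+1$. It is therefore
homotopy equivalent to a cosimplicial vector space $U'^\bullet$ whose normalization vanishes above
that degree. The normalization of $\Gamma^m(U'^\bullet)\subseteq(U'^\bullet)^{\otimes m}$ vanishes above degree
$m(l+1)$. Thus Lemma~\ref{lem:kflat}(b) applies to $\Gamma^m(U^\bullet)$ with $b=m(l+1)$.
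\end{proof}

\begin{remark}
The conclusion also holds over any $\bQ$-algebra. In the notation of the proof of
Proposition~\ref{prop:bar}, the map $\bar\Delta^{(w)}$ embeds $\Phi_w/\Phi_{w-1}$ into the tensors which are
primitive in each factor. So $\Phi(2)$ acts on this quotient by $2^w$, and its eigenspaces split $\Phi$ into
flat-valued functors of finite degree. Hence $\Phi(P^\bullet)$ is a sum of bounded complexes of flat modules.
In particular, a flat plethory over a $\bQ$-algebra is derivable if and only if it is conilpotent.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:noetherian}]
Clearly (a) implies (b), and (b) implies (c) by Proposition~\ref{prop:necessary}. Condition (c) implies
(a) by Proposition~\ref{prop:noetherian}, Remark~\ref{rem:kunneth}, and Theorem~\ref{thm:general}.

Now let $G=\Spec H$ be any flat affine commutative group scheme. Propositions~\ref{prop:noetherian}
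and~\ref{prop:affine} show that (c) implies (d), and (d) contains (e). Assume (e). For a residue field
$\kappa$, the stack $\B G_\kappa$ is the spectrum of a derived $\kappa$-algebra. It is thus an iterated limit of
stacks $\B^i\Ga$, and so it is affine~\cite[Sec.~2.2]{toen}. The homotopy sheaves of a pointed connected
affine stack over a field are unipotent group schemes~\cite[Thm.~2.4.5]{toen}. This gives (f).

Finally, assume (f), and let $\mathfrak n$ be the nilradical of $k$. The ring $k/\mathfrak n$ embeds in the
product of the finitely many generic residue fields. By flatness, each $x\in H$ therefore satisfies
$\bar\Delta^{(r)}x\in\mathfrak n\bar H^{\otimes r}$ for $r\gg0$. Suppose that
$\bar\Delta^{(r)}x=\sum_ia_iy_i\otimes z_i$ with $a_i\in\mathfrak n^e$ and $y_i\in\bar H$. Applying the same
statement to the finitely many $y_i$ gives $\bar\Delta^{(r')}x\in\mathfrak n^{e+1}\bar H^{\otimes r'}$ for
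$r'\gg0$. Since $\mathfrak n$ is nilpotent, (c) follows.
\end{proof}

\subsection{Free plethories}

We need a way to turn group schemes into plethories. The following construction is the free
plethory of~\cite[2.1]{bw} on a square-zero extension. Over finite fields it was used by
Carlson~\cite[Sec.~5]{carlson}, in particular with $\mu_p$.

\begin{construction}\label{con:free}
Fix a surjection $k\to\bF_q$ and a flat affine $\bF_q$-module scheme $G$ over $k$. For a $k$-algebra
$A$, let $S(A)=\underline{\bF_q}(A)\oplus G(A)$ be the split square-zero extension, regarded as a
$k$-algebra through $\bF_q$. The cofree comonad on $S$ is the representable functor
$\prod_{n\geq0}S^{\circ n}$. It is therefore $R_T$ for a plethory $T=T_G$, and it has $G$ as a direct factor
as a $k$-module scheme.

This plethory is flat. Indeed, for any commutative affine group scheme $E$ over $k$, we have
$$E\circ S\cong\underline{E(\bF_q)}\times\Hom_{\bF_q}(\omega,G),$$
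where $E(\bF_q)$ is regarded as a profinite group and $\omega$ is the cotangent space of $E_{\bF_q}$ at zero.
The second factor is a product of copies of $G$, so $E\circ S$ is flat. Apply this with $E=S^{\circ(n-1)}$.

If $G_{\bF_q}=0$, then $S^{\circ n}=\underline{\bF_q}$ for $n\geq2$. In this case there is an isomorphism of
$k$-module schemes
\begin{equation}\label{eq:free}
R_T\cong\Ga\times G\times\prod_{\mathbf N}\underline{\bF_q}.
\end{equation}
\end{construction}

\begin{proof}[Proof of Corollary~\ref{cor:automatic}]
Suppose that $k$ surjects onto $\bF_q$, of characteristic $p$, and take $G=\bF_q\otimes_{\bF_p}\mu_p$.
No fiber of $G$ is unipotent, so $T_G$ is not derivable.

Suppose instead that $k$ has no finite residue field, and let $T$ be a flat plethory. By
\cite[Thm.~2.7]{carlson}, a geometric fiber of $R_T$ is a cofiltered limit of ring schemes $R_i$ of finite type.
Each $\pi_0(R_i)$ is a finite ring receiving a map from $k$, so it is zero. Connected ring schemes
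of finite type over a field are unipotent~\cite[Thm.~2.6]{carlson}. Thus $T$ satisfies condition (f) of
Theorem~\ref{thm:noetherian}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

We fix a prime $p$ and construct the group schemes behind Theorem~\ref{thm:counter}.

\subsection{Scalars of finite rank}

\begin{definition}
An element $v$ of a ring $W$ has \emph{rank $\leq c$} if, for every $r$, multiplication by $v$ on $W^r$
factors through $W^c$. This property is preserved by ring maps.
\end{definition}

Taking determinants shows that such an element is nilpotent. We need examples whose order of
nilpotence is arbitrarily large. This amounts to a degree lower bound for algebraic refutations of the
pigeonhole principle, as in~\cite{bceip,razborov}, and the proof below uses the method of designs from~\cite{bceip}.

\begin{lemma}\label{lem:rank}
For every $N\geq1$ there is an augmented $\bF_p$-algebra $W(N)$ with an element $w$ such that $w^2$ has
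finite rank and $w^N\neq0$.
\end{lemma}

\begin{proof}
Let $\Omega=\Omega_1\sqcup\dots\sqcup\Omega_N$, where $|\Omega_m|=m$. Let $W(N)$ be the graded algebra with
degree one generators $w$ and $z_{i\alpha}$, for $i\geq1$ and $\alpha\in\Omega$, and relations
$$z_{i\alpha}z_{i'\alpha}=0\ \ (i\neq i'),\qquad z_{i\alpha}z_{i\beta}=0\ \ (\alpha\neq\beta),\qquad
w=\sum_\alpha z_{i\alpha}\ \ (i\geq 1).$$
Then $\sum_\alpha z_{i\alpha}z_{i'\alpha}=\delta_{ii'}w^2$, so $w^2$ has rank $\leq|\Omega|$.

For each set $I$ of at most $N$ indices, we construct an $\bF_p$-valued measure $\mu_I$ of total mass one on
the set of injections $I\to\Omega$, compatibly with restriction to subsets. Let $\mu_\emptyset=1$. If $|I|=m>0$,
choose a bijection $\gamma\colon I\to\Omega_m$ and define $\mu_I$ by the equation
$$\sum_{J\subseteq I}(-1)^{|I\setminus J|}\,\mu_J\otimes\delta_{\gamma|_{I\setminus J}}=0,$$
where $\delta$ denotes a point mass. By induction, $\mu_I$ is supported on injections with values in
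$\Omega_1\sqcup\dots\sqcup\Omega_m$. Push the equation forward along restriction to $I\setminus\{i\}$. For
$J\subsetneq I\setminus\{i\}$, the terms indexed by $J$ and $J\cup\{i\}$ cancel by induction. The remaining two
terms say that $\mu_I$ restricts to $\mu_{I\setminus\{i\}}$.

An injection $\sigma\colon I\to\Omega$ evaluates polynomials whose indices lie in $I$, by $w\mapsto1$ and
$z_{i\alpha}\mapsto\delta_{\sigma(i),\alpha}$. Integrating against $\mu_I$ assigns to each monomial of degree $N$ a value
which is independent of $I$. This defines a linear functional on polynomials of degree $N$. A monomial multiple
of a relation which has degree $N$ involves at most $N$ indices and vanishes at every $\sigma$. So the functional
descends to $W(N)$, and it sends $w^N$ to $1$.
\end{proof}

\begin{notation}\label{not:base}
Let $W=\bigotimes_{n\geq0}W(4p^n)$, and let $v_n\in W$ be the element $w^2$ of the $n$th factor. Each $v_n$ has
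rank $\leq c_n$ for some $c_n$, and $\prod_{n<N}v_n^{2p^n}\neq0$ for all $N$.
Put $S_d=\bF_p[x_1,\dots,x_d]$. We will use one of the two families of rings
$$\text{(A)}\quad k_d=W\otimes S_d[\epsilon]/(\epsilon^2,x_1\epsilon,\dots,x_d\epsilon),
\qquad\qquad\text{(B)}\quad k_d=W\otimes S_d.$$
Fix a nonprincipal ultrafilter on the integers $d\geq1$, and write $[N_d]$ for the ultraproduct of a family
$(N_d)$. This operation is exact, and we apply it to complexes degreewise. Our base ring is $k=[k_d]$.
Every finitely presented $k$-module has the form $[N_d]$. Killing the $x_i$ and $\epsilon$, and then applying the
augmentation of $W$, gives surjections
$$k\longrightarrow\bar k=[W]\longrightarrow[\bF_p]=\bF_p.$$
For $\lambda\in\bZ[1/p]_{>0}$, let $L_\lambda$ be the flat module $\colim_{n\gg0}k$ whose $n$th transition map is
$v_n^{\lambda p^n}$. Then $L_1\otimes L_1=L_2$. Since $W$ embeds in $\bar k$, we have $L_2\otimes\bar k\neq0$.
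\end{notation}

\subsection{Flat ultraproducts}

Recall that a map of modules $N\to N'$ is \emph{phantom} if its composite with any map from a finitely
presented module to $N$ factors through a finite free module. Maps between flat modules are
phantom, and phantom maps are stable under base change.

\begin{lemma}\label{lem:ultra}
For each $d$, let $(N_{n,d})_{n\gg0}$ be a sequence of $k_d$-modules whose $n$th transition map is $v_n$ times a
phantom map. Then $N=\colim_n[N_{n,d}]$ is flat over $k$. For any family of $k_d$-modules $M_d$, the map
$$N\otimes_k[M_d]\longrightarrow\colim_n\,[N_{n,d}\otimes_{k_d}M_d]$$
is an isomorphism.
\end{lemma}

\begin{proof}
The module $[N_{n,d}]$ is the filtered colimit of the modules $[P_d]$, taken over families of maps
$P_d\to N_{n,d}$ with $P_d$ finitely presented. Likewise, $[N_{n,d}\otimes M_d]$ is the colimit of the $[P_d\otimes M_d]$.
By hypothesis, each composite $P_d\to N_{n+1,d}$ factors through $k_d^{c_n}$.

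It follows that every map from a finitely presented module to $N$ factors through some $k^{c_n}$, so $N$ is flat.
The comparison map is an isomorphism for the family $(k_d^{c_n})$. Hence every element of its kernel or
cokernel at stage $n$ dies at stage $n+1$.
\end{proof}

\subsection{Group schemes from local cohomology}

Fix an integer $j\geq1$. Below, $V$ denotes a finite-dimensional $\bF_p$-vector space, and $\bF_p[j]$ is
regarded as a simplicial vector space.

\begin{construction}\label{con:cech}
Let $C_d=\bigotimes_{i=1}^d(S_d\to S_d[1/x_i])$ be the complex, in cohomological degrees $0,\dots,d$, which computes
local cohomology at the origin. Let $K_d$ be the simplicial module with normalization $C_d^0\to\dots\to C_d^j$,
where $C_d^j$ is placed in degree zero. Put
$$X_d^m(V)=\Sym^m_{S_d}(K_d\otimes_{\bF_p}V),\qquad
Y_d^m(V)=\pi_0X_d^m(V)=\Sym^m_{S_d}(\pi_0K_d\otimes_{\bF_p}V).$$
The terms of $K_d\otimes V$ are sums of localizations $S_d[1/x_I]\,e$, where $x_I=\prod_{i\in I}x_i$, and all structure
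maps are given by matrices over $\bF_p$. So the rule $fe\mapsto fe^p$ defines a natural $S_d$-algebra endomorphism of
the symmetric algebra. We denote its components by $\phi\colon X_d^m(V)\to X_d^{pm}(V)$, and similarly for $Y$.

The complex $C_d[1/x_i]$ is contractible for each $i$. This has two consequences.
\begin{enumerate}
\item[(i)] The projection $K_d\to S_d\otimes\bF_p[j]$ induces a quasi-isomorphism
$$C_d\otimes X_d^m(V)\otimes N\longrightarrow(C_d\otimes N)\otimes_{\bF_p}\Sym^m(\bF_p[j]\otimes V)$$
for every $S_d$-module $N$, under which $\phi$ corresponds to the Frobenius of $\Sym(\bF_p[j]\otimes V)$. Indeed,
the projection on $X_d^m(V)$ is termwise split, and its kernel is termwise a sum of modules $S_d[1/x_I]$ with $I\neq\emptyset$.
\item[(ii)] After inverting any $x_i$, the map $X_d^m(V)\to Y_d^m(V)$ is a simplicial homotopy equivalence, since
$K_d\to\pi_0K_d$ is one. In particular, $Y_d^m(V)[1/x_i]$ is flat.
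\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:phantom}
For $m\geq1$, the map $\phi\colon Y_d^m(V)\to Y_d^{pm}(V)$ is phantom. For every $S_d$-module $N$, it induces zero on
the cohomology of $C_d\otimes Y_d^m(V)\otimes N$.
\end{lemma}

\begin{proof}
We drop $d$ and $V$ from the notation. Let $E$ be the cofiber of the map $C\otimes X^m\to X^m$ induced by
$C\to C^0$. By (ii), we have $E\simeq C^{\geq1}[1]\otimes Y^m$. This is a bounded complex of flat modules in
cohomological degrees $\geq0$, and $C\otimes E\simeq0$.

Frobenius kills the positive homotopy groups of a simplicial commutative $\bF_p$-algebra~\cite[Prop.~11.6]{bs}.
Since $m,j\geq1$, it is therefore nullhomotopic on the complex of vector spaces $\Sym^m(\bF_p[j]\otimes V)$. By (i),
$C\otimes\phi$ is zero in the derived category. Hence $\phi\colon X^m\to X^{pm}$ factors through $X^m\to E$.

As $E\otimes N$ is coconnective, the map $X^m\otimes N\to E\otimes N$ factors through $\pi_0(X^m\otimes N)=Y^m\otimes N$.
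Thus $\phi\colon Y^m\otimes N\to Y^{pm}\otimes N$ factors through $E\otimes N$ in the derived category. This proves the
second assertion.

Taking $N=S_d$, we see that $\phi$ induces zero on $\Tor_1(Y^m,-)$. So the pullback along $\phi$ of a surjection
from a free module onto $Y^{pm}$ is a pure surjection onto $Y^m$. Maps from finitely presented modules lift along
pure surjections, so $\phi$ is phantom.
\end{proof}

\begin{construction}\label{con:group}
Define a simplicial $k$-algebra and a $k$-algebra by
$$X(V)=\colim_n\bigoplus_{m\geq0}[X_d^m(V)\otimes_{S_d}k_d],\qquad
Y(V)=\colim_n\bigoplus_{m\geq0}[Y_d^m(V)\otimes_{S_d}k_d].$$
In both colimits, the $n$th transition map is $v_n^m\phi$ on the $m$th summand. We give the $m$th summand at
stage $n$ the weight $m/p^n$. This defines gradings $X=\bigoplus_\lambda X_\lambda$ and $Y=\bigoplus_\lambda Y_\lambda$ by
$\bZ[1/p]_{\geq0}$, with $X_0=Y_0=k$.

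By Lemmas~\ref{lem:ultra} and~\ref{lem:phantom}, $Y(V)$ and the terms of $X(V)$ are flat, and both $X$ and $Y$
take direct sums to tensor products. Thus $Y$ is the functor $\Phi$ of a flat affine $\bF_p$-module scheme
$$G=\Spec Y(\bF_p).$$
It is conilpotent, because $\bar\Delta^{(m+1)}$ kills the $m$th summand at each stage. Its base change $G_{\bar k}$ is
trivial, because $(x_1,\dots,x_d)\,\pi_0K_d=\pi_0K_d$.
\end{construction}

For a finite cosimplicial vector space $V^\bullet$ and $\lambda>0$, put
$$Q_\lambda(V^\bullet)=\colim_{n\gg0}\Sym^{\lambda p^n}(\bF_p[j]\otimes V^\bullet)
\simeq\colim_{n\gg0}\LSym_{\bF_p}^{\lambda p^n}\big((\Tot V^\bullet)[j]\big),$$
where the colimits are taken along Frobenius. The equivalence holds because $\LSym$ preserves geometric
realizations and totalizations of finite cosimplicial vector spaces~\cite[Sec.~3]{bm}. Using~\cite[Prop.~11.6]{bs}
again, we find
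\begin{equation}\label{eq:Q}
Q_\lambda(D_i)\simeq0\quad\text{for }i<j,\qquad\qquad Q_\lambda(D_j)\simeq\bF_p.
\end{equation}

\begin{proposition}\label{prop:triangle}
Let $V^\bullet$ be finite. The total complex of $X(V^\bullet)$ is K-flat. For $\lambda>0$ and $N=[N_d]$, there is a
fiber sequence in $\Mod_k$
\begin{equation}\label{eq:triangle}
L_\lambda\otimes_k[C_d\otimes_{S_d}N_d]\otimes_{\bF_p}Q_\lambda(V^\bullet)\longrightarrow
X_\lambda(V^\bullet)\otimes_kN\longrightarrow Y_\lambda(V^\bullet)\otimes_kN.
\end{equation}
\end{proposition}

\begin{proof}
Let $V^\bullet$ have length $\leq l$. The normalization of $X_d^m(V^\bullet)$ lies in simplicial degrees $\leq mj$ and
cosimplicial degrees $\leq ml$, independently of $d$. Separating the two factors of the transition maps, we can write
$X_\lambda(V^\bullet)$ as the colimit along $\phi$ of the complexes
$L_\lambda\otimes[X_d^{\lambda p^n}(V^\bullet)\otimes k_d]$. These are bounded, and their terms are flat by
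Lemma~\ref{lem:ultra}. This proves K-flatness.

By Construction~\ref{con:cech}(ii), the square
$$\begin{array}{ccc}
C_d\otimes X_d^m(V^\bullet)\otimes N_d&\longrightarrow&X_d^m(V^\bullet)\otimes N_d\\
\downarrow&&\downarrow\\
C_d\otimes Y_d^m(V^\bullet)\otimes N_d&\longrightarrow&Y_d^m(V^\bullet)\otimes N_d
\end{array}$$
is homotopy cartesian. Take the ultraproduct over $d$, which commutes with forming total complexes by the bounds
above. Then set $m=\lambda p^n$ and take the colimit along $v_n^m\phi$. By Lemma~\ref{lem:ultra}, the right column
becomes the second map of~\eqref{eq:triangle}. By Construction~\ref{con:cech}(i), the upper left corner becomes the
first term of~\eqref{eq:triangle}. The lower left corner becomes a first quadrant double complex which, by
Lemma~\ref{lem:phantom}, is acyclic in each cosimplicial degree. Its total complex is therefore acyclic.
\end{proof}

\subsection{The two plethories}

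Let $T=T_G$ be the flat plethory associated to $G$ and $k\to\bF_p$ by Construction~\ref{con:free}. Since
$G_{\bF_p}=0$, the isomorphism~\eqref{eq:free} holds, and $R_T$ is conilpotent. For a finite cosimplicial object
$P^\bullet$ of $\Proj_k^\omega$, it gives
\begin{equation}\label{eq:factor}
T(\Sym_kP^\bullet)\cong\Sym_k(P^\bullet)\otimes Y(P^\bullet\otimes_k\bF_p)\otimes Z^\bullet,
\end{equation}
where $Z^\bullet$ is base changed from a cosimplicial $\bF_p$-algebra. The first factor is a sum of bounded complexes
of projective modules. So the first and third factors are K-flat.

\begin{proof}[Proof of Theorem~\ref{thm:counter}(a)]
Use the family (A), and take $j=n+1$. Let $i\leq n$. By~\eqref{eq:Q} and~\eqref{eq:triangle}, the cone of
$X(D_i)\to Y(D_i)$ is acyclic after tensoring with any finitely presented module, and hence with any module. It is
K-flat by Lemma~\ref{lem:kflat}(a), so $Y(D_i)$ is K-flat. By~\eqref{eq:factor} and Proposition~\ref{prop:affine}, the
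stack $\B^iR_T$ is affine for $i\leq n$.

Now consider the weight one parts $X'=X_1(D_j)$ and $Y'=Y_1(D_j)$. For these, the outer terms
of~\eqref{eq:triangle} are coconnective for every finitely presented $N$. Since $X'$ is K-flat, it has
Tor-amplitude $\leq0$. The inclusion $W\epsilon\to C_d\otimes k_d$ is an isomorphism on cohomology in degrees $<d$, so
$[C_d\otimes k_d]\simeq\bar k$. Taking $N=k$ in~\eqref{eq:triangle}, we obtain a fiber sequence
$$J\longrightarrow X'\longrightarrow Y',\qquad J=L_1\otimes\bar k.$$

Suppose that $T$ is derivable. Then $Y'\Lotimes Y'$ is coconnective, since it is a summand of
$\R\Gamma(\B^jR_T,\Oscr)^{\Lotimes2}$ and $R_T$ has the K\"unneth property. Tensoring the fiber sequence with $Y'$
shows that $J\Lotimes Y'$ is coconnective. Tensoring it with $J$ then shows that $J\Lotimes J$ is coconnective.

On the other hand, let $I=\ker(k\to\bar k)$. Then
$$\pi_1(J\Lotimes J)\cong L_2\otimes\Tor_1^k(\bar k,\bar k)\cong L_2\otimes I/I^2.$$
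The surjection $k\to\bar k[\epsilon]/\epsilon^2$ shows that $I/I^2$ surjects onto $\bar k$. So this group surjects onto
$L_2\otimes\bar k\neq0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(b)]
Use the family (B), and take $j=1$. Now $C_d\otimes k_d$ has cohomology only in degree $d$, so $[C_d\otimes k_d]$ is
acyclic. By Proposition~\ref{prop:triangle}, the map $X(V^\bullet)\to Y(V^\bullet)$ is a K-flat resolution for every
finite $V^\bullet$. Since $X$ takes direct sums to tensor products, the Eilenberg--Zilber theorem shows that $G$ has
the K\"unneth property. So does $R_T$, by~\eqref{eq:factor}. Thus $T$ is derivable by Theorem~\ref{thm:general}.

Let $A=\R\Gamma(\B G,\Oscr)$, and apply~\eqref{eq:triangle} with $V^\bullet=D_1$ and $N=\bar k$. The last term vanishes
because $G_{\bar k}=0$, and $[C_d\otimes_{S_d}W]=\bar k$. Together with~\eqref{eq:Q}, this gives
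$$A\Lotimes_k\bar k\simeq X(D_1)\otimes\bar k\simeq\bar k\oplus\bigoplus_{\lambda>0}L_\lambda\otimes\bar k.$$
So the base change of $\Spec A$ to $\bar k$ is an ordinary affine scheme whose structure map is not an isomorphism.
The base change of $\B G$ is $\Spec\bar k$. Hence $\B G\to\Spec A$ is not an equivalence. Affineness passes to retracts
and $\B G$ is a retract of $\B R_T$, so $\B R_T$ is not affine.
\end{proof}

\end{document}
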